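\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\Imp}{\operatorname{Imp}}

\begin{document}
\title{Priority Neutrality with Substitutable Choice Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Reny} (2022) proves that every school choice problem has a unique matching that is both \emph{priority-neutral} and Pareto efficient. His theorem assumes that each school admits students by a single priority order, which excludes reserves and diversity quotas. We show that it holds for all substitutable choice rules that satisfy the \emph{law of aggregate demand}, and that this law is necessary among path-independent rules. We then determine how hard it is to verify priority neutrality, a question previously settled for one-to-one markets. Verification takes polynomial time whenever the sets of students that a school can admit form a \emph{matroid}. This covers Reny's many-to-one model, as well as reserve systems that transfer vacant reserved slots to open competition. Without transfers, verification is \emph{coNP-complete}, even if no school has more than two slots. Finally, finding a priority-neutral matching of minimum cost is NP-hard already in one-to-one markets.

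\bigskip
\noindent\textbf{JEL classification:} C78, D47

\noindent\textbf{Keywords:} Market design, school choice, priority neutrality, reserves
\end{abstract}

\section{Introduction}

Priority neutrality, introduced by \emph{Reny} (2022), is a way of reconciling fairness with efficiency in school choice. Stability forbids every priority violation, and as a result stable matchings can be Pareto inefficient. Priority neutrality instead gives a student whose priority is violated the right to object. She may propose any matching that she prefers, provided that it does not violate the priority of anyone whom it makes worse off. A matching is priority-neutral if there is no such objection. \emph{Reny} (2022) shows that the priority-neutral matchings form a lattice and that exactly one of them is Pareto efficient.

This theory assumes that each school fills its seats according to one ranking of the students. Many admissions systems work differently. Public institutions in India and Brazil reserve seats for disadvantaged groups, and Boston for many years gave walk-zone priority at half of the seats of each school. Some systems reopen a reserved seat when no eligible student claims it, and others leave it empty. Policies of this kind are described by choice rules.

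Two questions arise. The first is \emph{for which choice rules priority neutrality still selects a unique efficient matching}. The second is \emph{whether one can check efficiently that a given matching is priority-neutral}. Stability can be checked one student and one school at a time, but an objection is an entire matching, and there are exponentially many of those. \emph{Thomas} (2024) gives the first polynomial-time test, for one-to-one markets. To our knowledge, both questions have been open for markets with choice rules.

In this paper, we answer both. If choice rules are substitutable and satisfy the law of aggregate demand, then the priority-neutral matchings form a lattice whose greatest element is its only Pareto efficient member. This matching can be computed in polynomial time (Theorem 1). Conversely, every path-independent rule that violates the law of aggregate demand belongs to a market with two efficient priority-neutral matchings (Theorem 2).

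The answer to the second question depends on the sets of students that a school can admit together. When these sets form a matroid, the priority-neutral matchings are exactly those that can be reached from the school-optimal stable matching through certain improvement cycles. This yields a polynomial-time algorithm that either certifies a matching or returns an objection to it (Theorem 3). Reserve systems that reopen their vacant slots to all students have the matroid property. Systems that leave such slots empty need not have it, and for them verification is coNP-complete (Theorem 4). Lastly, minimizing a linear cost over priority-neutral matchings is NP-hard even when every school has one seat (Theorem 5).

The positive results rest on one property of the choice rules. When a student leaves a school, the school takes at most one of its rejected applicants in her place and keeps everyone else. Vacancies therefore move along chains. We compare the chains that lead toward a given matching with those that serve the students whose priorities it violates.

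\subsection*{Related Literature}

The closest papers are \emph{Reny} (2022) and \emph{Thomas} (2024). For schools with priority orders, the lattice and uniqueness statements of Theorem 1 are due to \emph{Reny} (2022). He also shows that the efficient priority-neutral matching is the outcome of the mechanism of \emph{Kesten} (2010). \emph{Thomas} (2024) studies one-to-one markets. He shows that the lattice need not be distributive and, in the revised version of his paper, characterizes the lattices that arise and derives a polynomial-time test. The one-to-one case of Theorem 3(ii) is therefore his. So is the observation that an improvement may require any one of several earlier improvements, which underlies Theorem 3(iii) and which we exploit in Theorem 5. Our proofs do not rely on the results of either paper.

\emph{Ehlers and Morrill} (2020) study a different relaxation of stability, legality, under the same two conditions on choice rules. With priority orders, every priority-neutral matching is legal but the converse fails (\emph{Reny}, 2022). Linear costs can be minimized in polynomial time over stable matchings (\emph{Irving et al.}, 1987) and over legal matchings (\emph{Faenza and Zhang}, 2022). Theorem 5 shows that the problem is hard for a class that lies between these two.

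Our cycles are variants of the rotations of \emph{Irving and Leather} (1986) and of the improvement cycles of \emph{Erdil and Ergin} (2008) and \emph{Dur et al.} (2019). The idea of setting aside students who can no longer be improved comes from \emph{Tang and Yu} (2014). Our Lemma 1 adapts the lattice arguments of \emph{Alkan} (2002) and \emph{Fleiner} (2003) to matchings that are not stable. Lemma 4 adapts the shortest-path technique of matroid intersection (see \emph{Schrijver}, 2003). The passage from commuting moves to an antimatroid follows \emph{Bj\"orner et al.} (1991).

Our leading examples are the slot-specific priorities of \emph{Kominers and S\"onmez} (2016) and the capacity transfers of \emph{Westkamp} (2013). We use the result of \emph{Avataneo and Turhan} (2021) that rules combining the two are substitutable and satisfy the law of aggregate demand.

\section{School Choice Framework}

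Let $I$ be a finite set of \emph{students} and $S$ a finite set of \emph{schools}. The set $S$ includes a null school, which stands for being unassigned. Each student has a strict preference over $S$. When we list a preference, we list only the schools ranked above the null school. We write $X+i$ for $X\cup\{i\}$ and $X-i$ for $X\setminus\{i\}$.

Each school $s$ has a \emph{choice rule} $C_s$, with $C_s(X)\subseteq X$ for all $X\subseteq I$. The null school chooses every applicant. A set $X$ is \emph{feasible} for $s$ if $C_s(X)=X$. A \emph{matching} is a map $\mu:I\to S$ such that the set $\mu(s)$ of students assigned to $s$ is feasible for every $s$. We write $\nu\geq\mu$ if every student weakly prefers $\nu$ to $\mu$, and $\nu>\mu$ if in addition $\nu\neq\mu$. A matching $\mu$ is \emph{Pareto efficient} if there is no matching $\nu>\mu$.

Student $i$ \emph{desires} $s$ at $\mu$ if she strictly prefers $s$ to $\mu(i)$. Her \emph{priority is violated} by $\mu$ if she desires a school $s$ with $i\in C_s(\mu(s)+i)$. Let $V(\mu)$ be the set of students whose priorities are violated by $\mu$. It includes every student who is assigned to an unacceptable school. A matching is \emph{stable} if $V(\mu)=\emptyset$.

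\begin{defn}
A matching $\nu$ \emph{respects} $\mu$ if no student who is worse off at $\nu$ than at $\mu$ belongs to $V(\nu)$. It is an \emph{objection} to $\mu$ if it respects $\mu$ and some member of $V(\mu)$ is better off at $\nu$. A matching is \textbf{priority-neutral} if there is no objection to it. It is \textbf{priority-efficient} if it is priority-neutral and Pareto efficient.
\end{defn}

Stable matchings are priority-neutral. When each school chooses its highest-priority applicants up to a capacity, these are the definitions of \emph{Reny} (2022).

\subsection{Regular and Matroidal Choice Rules}

A choice rule $C$ is \textbf{substitutable} if $C(Y)\cap X\subseteq C(X)$ whenever $X\subseteq Y$. It satisfies the \textbf{law of aggregate demand} (LAD) if $|C(X)|\leq|C(Y)|$ whenever $X\subseteq Y$. We call $C$ \textbf{regular} if it has both properties.

A regular rule also satisfies the \textbf{irrelevance of rejected students} (IRS): if $C(Y)\subseteq X\subseteq Y$, then $C(X)=C(Y)$. Indeed, substitutability gives $C(Y)\subseteq C(X)$, and LAD gives equality. A rule is \emph{path-independent} if it is substitutable and satisfies IRS. Under such a rule, chosen sets are feasible, and so are all subsets of feasible sets.

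We use the following standard result (\emph{Hatfield and Milgrom}, 2005; \emph{Ayg\"un and S\"onmez}, 2013). If all rules are path-independent, then school-proposing deferred acceptance finds, in polynomial time, a stable matching $\sigma$ such that $\mu\geq\sigma$ for every stable $\mu$. Here and below, evaluating a choice rule counts as one step.

A regular rule is \textbf{matroidal} if its feasible sets are the independent sets of a matroid. That is, whenever $X$ and $Y$ are feasible and $|X|<|Y|$, the set $X+i$ is feasible for some $i\in Y\setminus X$. Every substitutable rule that \emph{fills its capacity} $q$, in the sense that $|C(X)|=\min\{q,|X|\}$, is matroidal. This includes the rules in Reny's model. So is any rule that admits students greedily in priority order subject to a matroid constraint, such as nested upper quotas (\emph{Fleiner}, 2003).

\subsubsection*{Slot-specific Priorities and Transfers}

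Under \emph{slot-specific priorities}, a school processes its slots in a fixed order. Each slot ranks the students who are eligible for it and takes the best one who remains. A slot is \emph{open} if all students are eligible, and \emph{reserved} otherwise. A \emph{capacity transfer} attaches to a slot a later shadow slot, which is used only if the first one stays vacant.

These rules are regular, with or without transfers. This is Proposition 2 of \emph{Avataneo and Turhan} (2021), specialized to one contract per student and school. We say that a rule has \emph{full transfers} if every reserved slot has an open shadow slot. Such a rule fills its capacity, so it is matroidal.

\begin{example}
A school has an open slot with priority order $k,j',j,k'$, followed by a reserved slot for which only $k'$ and $j'$ are eligible, in this order. Without a transfer, the feasible pairs are
\[
\{k,k'\},\qquad\{j,k'\},\qquad\{k,j'\},\qquad\{j',k'\}.
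\]
The rule is not matroidal, because $\{j\}$ cannot be extended by a member of $\{k,j'\}$. With full transfers, every pair is feasible.
\end{example}

\subsection{Replacements and Cycles}

Our first result describes how a regular rule fills vacancies.

\begin{prop}
Let $C$ be regular and $A$ feasible. Let $N$ be disjoint from $A$, with $j\notin C(A+j)$ for every $j\in N$.
\begin{enumerate}
\item[(a)] $C(A\cup N)=A$.
\item[(b)] For $k\in A$, the set $C((A-k)\cup N)$ consists of $A-k$ and at most one member of $N$. This member, the \emph{replacement of $k$ from $N$}, exists if and only if $A-k+j$ is feasible for some $j\in N$.
\item[(c)] If the members of $K\subseteq A$ have distinct replacements from $N$, forming the set $J$, then $C((A\setminus K)\cup N)=(A\setminus K)\cup J$.
\end{enumerate}
\end{prop}

The \emph{exchange graph} of a matching $\lambda$ has the students as vertices. It has an arc $j\to k$ if $j$ desires $s=\lambda(k)$ and $\lambda(s)-k+j$ is feasible for $s$.

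For $H\subseteq I\setminus V(\lambda)$, let $H_s$ be the set of members of $H$ who desire $s$ at $\lambda$. Proposition 1 applies to $A=\lambda(s)$ and $N=H_s$. For $k\in\lambda(s)$, we write $r_H(k)$ for the replacement of $k$ from $H_s$. It exists exactly when $k$ has an in-neighbor in $H$, and it is then such an in-neighbor.

We call $H$ \emph{closed} at $\lambda$ if it is disjoint from $V(\lambda)$ and each of its members has an in-neighbor in $H$. If $H$ is closed and nonempty, then $r_H$ maps $H$ into itself and so has a cycle. To \emph{execute} the cycle, we move $r_H(k)$ to the school $\lambda(k)$ for every $k$ on it.

Unions of closed sets are closed. The largest closed set is found by starting from $I\setminus V(\lambda)$ and repeatedly deleting students who have no remaining in-neighbor.

\section{Priority Efficiency}

Consider the following \emph{replacement algorithm}.

\paragraph*{Step 0.} Let $\lambda_0=\sigma$.

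\paragraph*{Step $t\geq1$.} Find the largest closed set $H$ at $\lambda_{t-1}$. If it is empty, stop and return $\lambda_{t-1}$. Otherwise, execute any cycle of $r_H$ and call the result $\lambda_t$.

\begin{example}
There are two schools $a$ and $b$, each with one seat. Student $x$ has the preference $a,b$, student $y$ has the preference $b,a$, and student $z$ accepts only $a$. The priority order is $y,z,x$ at $a$ and $x,y,z$ at $b$. The matching $\sigma$ assigns $y$ to $a$ and $x$ to $b$. The largest closed set is $\{x,y\}$, and these two students exchange schools. The result violates the priority of $z$, but she has no objection. If she takes $a$, then $x$ must be given $b$, and $y$ is left worse off with her priority violated.
\end{example}

\begin{thm}
Suppose that all choice rules are regular.
\begin{enumerate}
\item[(i)] There is a unique priority-efficient matching $\mu^*$, and $\mu^*\geq\mu$ for every priority-neutral $\mu$.
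\item[(ii)] The replacement algorithm returns $\mu^*$ in polynomial time.
\item[(iii)] The priority-neutral matchings form a lattice under $\geq$ with least element $\sigma$. The join of two of them gives each student the better of her two schools.
\end{enumerate}
\end{thm}

Path independence is enough for a student-optimal stable matching to exist. Our next result shows that it is not enough for Theorem 1, and that LAD is exactly the missing condition.

\begin{thm}
Let a school have a path-independent choice rule that violates LAD. One can add two students and two one-seat schools with priority orders, and specify preferences, so that the market has at least two priority-efficient matchings.
\end{thm}

\section{Verification and Optimization}

Theorem 1 decides priority neutrality for Pareto efficient matchings, since it suffices to compare them with $\mu^*$. In this section, we consider arbitrary matchings.

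\subsection{Matroidal Choice Rules}

A student is \emph{improvable} at $\lambda$ if she is better off at some matching $\nu\geq\lambda$. Let $\Imp(\lambda)$ be the set of improvable students. If $\lambda$ is priority-neutral, then $\Imp(\lambda)$ is closed (Lemma 3). We call a cycle of $r_{\Imp(\lambda)}$ a \textbf{neutral cycle} at $\lambda$. In such a cycle, each vacated seat goes to the student whom the school chooses among the improvable students who desire it.

An \emph{antimatroid} is a family of subsets of a finite set that contains the empty set, is closed under unions, and in which every nonempty member has an element whose removal leaves a member.

\begin{thm}
Suppose that all choice rules are matroidal.
\begin{enumerate}
\item[(i)] A matching is priority-neutral if and only if it can be reached from $\sigma$ by executing neutral cycles. Moreover, if $\lambda\leq\mu$ are priority-neutral, then $\mu$ can be reached from $\lambda$ in this way.
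\item[(ii)] There is a polynomial-time algorithm that, given a matching, either certifies that it is priority-neutral or returns an objection to it.
\item[(iii)] The lattice of priority-neutral matchings is isomorphic to an antimatroid ordered by inclusion.
\end{enumerate}
\end{thm}

The algorithm starts at $\sigma$ and executes neutral cycles that move no student above her school in the given matching. The main step of the proof shows that whenever it cannot continue, an objection can be constructed.

\subsection{Reserves without Transfers}

Theorem 3 applies to all slot-specific priorities with full transfers. Without transfers, Theorem 1 still applies, but verification becomes intractable.

\begin{thm}
Deciding whether a matching is priority-neutral is coNP-complete under slot-specific priorities. This holds even if every school has one open slot followed by at most one reserved slot, and the matching violates the priority of only one student.
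\end{thm}

Thus, unless $\mathrm{P}=\mathrm{NP}$, Theorem 3(ii) does not extend to all regular rules.

\subsection{Minimizing Costs}

A district may wish to choose among priority-neutral matchings by a criterion such as total transportation cost. Suppose that each student--school pair has a nonnegative integer cost, and that the cost of a matching is the sum over its pairs.

\begin{thm}
Finding a priority-neutral matching of minimum cost is NP-hard, even if every school has one seat and a priority order.
\end{thm}

\section{Conclusions}

Priority neutrality selects a unique efficient matching whenever choice rules are substitutable and satisfy the law of aggregate demand, and the second condition is necessary among path-independent rules. A designer who uses slot-specific reserves can therefore compute this matching whether or not vacant slots are transferred.

Transfers do matter for auditing other matchings. With full transfers, an objection can be found in polynomial time whenever one exists. Without them, deciding whether one exists is NP-complete. Our hardness result concerns one family of non-matroidal rules, and other such families may well be tractable.

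\section*{Appendices}

Choice rules are regular throughout, except in the proof of Theorem 2. We often use two immediate facts about matchings $\lambda\leq\mu$. Every matching that respects $\mu$ also respects $\lambda$, and $\Imp(\mu)\subseteq\Imp(\lambda)$.

\paragraph*{Proof of Proposition 1.}

(a) By substitutability, no member of $N$ is chosen from $A\cup N$. By IRS, $C(A\cup N)=C(A)=A$.

(b) By (a) and substitutability, $C((A-k)\cup N)$ contains $A-k$. By (a) and LAD, it has at most $|A|$ members. If $A-k+j$ is feasible for some $j\in N$, then by LAD it has exactly $|A|$ members. The converse holds because chosen sets are feasible.

(c) By substitutability, every member of $(A\setminus K)\cup J$ is chosen from $(A\setminus K)\cup N$. These are $|A|$ students, so by (a) and LAD nobody else is chosen. \qed

\bigskip

For two matchings $\lambda$ and $\nu$, let $\lambda\vee\nu$ assign each student the better of her two schools, and let $\lambda\wedge\nu$ assign her the worse one.

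\begin{lem}
Suppose that $\lambda$ and $\nu$ respect each other. Then:
\begin{enumerate}
\item[(a)] $|\lambda(s)|=|\nu(s)|$ for every school $s$;
\item[(b)] $\lambda\vee\nu$ is a matching, and $V(\lambda\vee\nu)\subseteq V(\lambda)\cup V(\nu)$;
\item[(c)] $\lambda\wedge\nu$ is a matching, and it is stable if $\nu$ is stable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be the set of students who strictly prefer $\nu$, and $D$ the set of those who strictly prefer $\lambda$. The hypothesis says that $U\cap V(\lambda)=\emptyset$ and $D\cap V(\nu)=\emptyset$. Fix $s$ and write $C=C_s$, $A=\lambda(s)$ and $B=\nu(s)$. Using subscripts for intersections with $U$ and $D$, we have the partitions
\[
A=(A\cap B)\cup A_U\cup A_D,\qquad B=(A\cap B)\cup B_U\cup B_D.
\]

(a) Each $j\in B_U$ desires $s$ at $\lambda$, so $j\notin C(A+j)$. Likewise, $j\notin C(B+j)$ for each $j\in A_D$. By substitutability,
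\[
C(A\cup B)\subseteq M:=(A\cap B)\cup A_U\cup B_D.
\]
LAD gives $|B|\leq|C(A\cup B)|\leq|M|$, and hence $|B_U|\leq|A_U|$. Summed over all schools, both sides of the last inequality equal $|U|$. So equality holds at every school. It follows that $C(A\cup B)=M$ and $|B|=|M|$. By symmetry, $|A|=|M|$.

(b) The set assigned to $s$ by $\lambda\vee\nu$ is $J=(A\cap B)\cup A_D\cup B_U$, and $|J|=|A|$. By Proposition 1(a),
\[
C(A\cup B_U)=A\qquad\text{and}\qquad C(B\cup A_D)=B.
\]
The set $J$ is contained in both $A\cup B_U$ and $B\cup A_D$, and each of its members is chosen from at least one of them. By substitutability, $J$ is feasible.

Now let $z\notin V(\lambda)\cup V(\nu)$ desire $s$ at $\lambda\vee\nu$. She desires $s$ at both matchings, so the two displayed choices do not change when $z$ is added to the applicants. Hence $J\subseteq C(J+z)$. By LAD, $|C(J+z)|\leq|A|=|J|$, so $z$ is rejected.

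(c) The set assigned to $s$ by $\lambda\wedge\nu$ is $M=C(A\cup B)$, which is feasible. Suppose that $\nu$ is stable and that $z$ desires $s$ at $\lambda\wedge\nu$. If $z\in U$, then she desires $s$ at $\lambda$, so $z\notin C(A+z)$. Otherwise she desires $s$ at $\nu$, so $z\notin C(B+z)$. In both cases she is rejected from $(A\cup B)+z$. By IRS, the choice from this set is $M$, and so $C(M+z)=M$.
\end{proof}

\begin{lem}
Let $H$ be closed at $\lambda$. Executing one or several distinct cycles of $r_H$ gives a matching $\lambda'>\lambda$ with $H\cap V(\lambda')=\emptyset$.
\end{lem}

\begin{proof}
Let $K$ be the set of students who leave $s$. The map $r_H$ is injective on the union of its cycles. So Proposition 1(c) gives
\[
\lambda'(s)=C_s\big((\lambda(s)\setminus K)\cup H_s\big),
\]
which is feasible. Every student who moves is better off. If $z\in H$ desires $s$ at $\lambda'$, then $z\in H_s$, and IRS gives $C_s(\lambda'(s)+z)=\lambda'(s)$.
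\end{proof}

\begin{lem}
Let $\lambda$ be priority-neutral.
\begin{enumerate}
\item[(a)] $\Imp(\lambda)$ is closed at $\lambda$.
\item[(b)] If $\nu$ respects $\lambda$, then every student who strictly prefers $\nu$ to $\lambda$ is in $\Imp(\lambda)$.
\item[(c)] If $\lambda'\geq\lambda$ and $V(\lambda')\cap\Imp(\lambda)=\emptyset$, then $\lambda'$ is priority-neutral.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(d)] If $\mu$ is any matching to which $\sigma$ is not an objection, then $\mu\geq\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Observe that if $\nu$ respects $\mu$ and is not an objection to it, then $\mu$ respects $\nu$. Lemma 1 then applies to this pair.

(a) Every $\nu\geq\lambda$ respects $\lambda$, so $\Imp(\lambda)$ is disjoint from $V(\lambda)$. Let $k\in\lambda(s)$ be better off at some $\nu\geq\lambda$. Then $\nu(s)\subseteq(\lambda(s)-k)\cup\Imp(\lambda)_s$, and $|\nu(s)|=|\lambda(s)|$ by Lemma 1(a). By LAD, $k$ has a replacement from $\Imp(\lambda)_s$.

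(b) By Lemma 1(b), $\lambda\vee\nu$ is a matching. It weakly dominates $\lambda$ and improves every such student.

(c) A matching that respects $\lambda'$ also respects $\lambda$. By (b), every student who strictly prefers it to $\lambda'$ is in $\Imp(\lambda)$, and so is not in $V(\lambda')$.

(d) Since $\sigma$ is stable, it respects $\mu$. By Lemma 1(c), $\mu\wedge\sigma$ is stable. Hence $\mu\geq\mu\wedge\sigma\geq\sigma$.
\end{proof}

\paragraph*{Proof of Theorem 1.}

Suppose that $\lambda_t$ is priority-neutral, as $\lambda_0$ is. By Lemma 3(a), the largest closed set at $\lambda_t$ contains $\Imp(\lambda_t)$. If the algorithm continues, then Lemma 2 shows that $\lambda_{t+1}>\lambda_t$ is a matching with
\begin{equation}\label{eq:step}
V(\lambda_{t+1})\cap\Imp(\lambda_t)=\emptyset.
\end{equation}
By Lemma 3(c), $\lambda_{t+1}$ is priority-neutral. Students only move up, so the algorithm stops after at most $|I||S|$ cycles, each found in polynomial time. Its outcome $\mu^*=\lambda_T$ has $\Imp(\mu^*)=\emptyset$ and is therefore priority-efficient.

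Let $\mu$ be priority-neutral, and let $U_t$ be the set of students who strictly prefer $\mu$ to $\lambda_t$. We show by induction that
\[
U_t\cap V(\lambda_t)=\emptyset\qquad\text{and}\qquad U_t\subseteq\Imp(\lambda_t).
\]
The first statement holds for $t=0$ because $\sigma$ is stable. Suppose that it holds for $t$. This means that $\lambda_t$ respects $\mu$. Since $\lambda_t$ is not an objection to $\mu$, the matching $\mu$ respects $\lambda_t$, and Lemma 3(b) gives the second statement for $t$. If $t<T$, then $U_{t+1}\subseteq U_t$ and \eqref{eq:step} give the first statement for $t+1$.

At $t=T$ we obtain $U_T=\emptyset$, that is, $\mu^*\geq\mu$. In particular, no other priority-neutral matching is Pareto efficient. This proves (i) and (ii).

For (iii), let $\lambda$ and $\mu$ be priority-neutral. A student who strictly prefers $\mu$ to $\lambda$ also strictly prefers $\mu^*$ to $\lambda$. Since $\mu^*\geq\lambda$ is not an objection to $\lambda$, she is not in $V(\lambda)$. By symmetry, $\lambda$ and $\mu$ respect each other. By Lemma 1(b), $\lambda\vee\mu$ is a matching and $V(\lambda\vee\mu)\subseteq V(\lambda)\cup V(\mu)$. An objection to $\lambda\vee\mu$ would thus be an objection to $\lambda$ or to $\mu$, so $\lambda\vee\mu$ is priority-neutral. By Lemma 3(d), $\sigma$ is the least priority-neutral matching. A finite ordered set with joins and a least element is a lattice. \qed

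\paragraph*{Proof of Theorem 2.}

Let $s$ be the school and $C$ its rule. Since LAD fails, there are a set $X$ and a student $c\notin X$ with $|C(X+c)|<|C(X)|$. By IRS, $c$ is chosen from $X+c$. By substitutability, $C(X+c)=K+c$ for some $K\subseteq C(X)$. Pick distinct students $a,b\in C(X)\setminus K$ and put $Y=K+a+b+c$. Then:
\begin{itemize}
\item $K+a+b$ is feasible, because it is a subset of $C(X)$;
\item by substitutability, each member of $K+c$ is chosen from every subset of $Y$ that contains her;
\item by IRS, the only feasible set between $K+c$ and $Y$ is $K+c$.
\end{itemize}

Add students $d$ and $d'$, whom $s$ ignores. Add a one-seat school $t$ whose priority order begins $a,d,c$, and a one-seat school $t'$ whose priority order begins $b,d',c$. The members of $K$ accept only $s$. Five students have the preferences
\[
a:\ s,t\qquad b:\ s,t'\qquad c:\ t,t',s\qquad d:\ t\qquad d':\ t',
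\]
and all others find no school acceptable.

Define two matchings that both assign $K+a+b$ to $s$. The matching $\mu$ assigns $c$ to $t$ and $d'$ to $t'$. The matching $\mu'$ assigns $d$ to $t$ and $c$ to $t'$. Everyone else is unassigned. Then $V(\mu)=\{d\}$ and $V(\mu')=\{d'\}$.

Both are Pareto efficient. At $\mu$, only $d$ lacks her first choice, and improving her harms $c$. At $\mu'$, only $c$ and $d'$ lack their first choices. Improving either of them without harming $c$ requires giving $t$ to $c$, which harms $d$.

Suppose that $\nu$ is an objection to $\mu$, so that $\nu(d)=t$. A student at an unacceptable school would be worse off and in $V(\nu)$. So there is no such student, and $\nu(s)\subseteq Y$. Student $c$ is not at $t'$, since then $d'$ would be worse off and in $V(\nu)$. Hence any member of $K+c$ who is not at $s$ is unassigned, worse off, and in $V(\nu)$. It follows that $K+c\subseteq\nu(s)$, and so $\nu(s)=K+c$. Now $a$ is unassigned and worse off, and her priority is violated at $t$. This is a contradiction.

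The same argument applies to $\mu'$ after interchanging $(a,d,t)$ with $(b,d',t')$. Both matchings are therefore priority-efficient. \qed

\bigskip

For Theorem 3 we use two standard facts about matroids (\emph{Schrijver}, 2003, Chapter 39). First, if $A$ is independent and $A+j$ is not, then $A+j$ contains a unique circuit. It consists of $j$ and those $k\in A$ for which $A-k+j$ is independent. Second, if $A$ and $B$ are independent sets of equal size, then there is a bijection $\pi:A\setminus B\to B\setminus A$ such that $A-k+\pi(k)$ is independent for every $k\in A\setminus B$ (\emph{Brualdi}, 1969).

Let $G(\lambda)$ be the exchange graph of $\lambda$ with the members of $V(\lambda)$ deleted. Let $Z(\lambda)$ be the set of students who lie on a directed cycle of $G(\lambda)$. The next lemma finds an improvement that includes a member of a prescribed set $H$ and violates the priority of no member of $H$. The set $H$ need not be closed.

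\begin{lem}
Suppose that all rules are matroidal, and let $\emptyset\neq H\subseteq Z(\lambda)$. One can find in polynomial time a set $\Gamma$ of students and a cyclic permutation $p$ of $\Gamma$ such that:
\begin{enumerate}
\item[(a)] $\Gamma\cap H\neq\emptyset$;
\item[(b)] $p(k)=r_H(k)$ for every $k\in\Gamma$ for whom $r_H(k)$ exists;
\item[(c)] moving $p(k)$ to $\lambda(k)$ for every $k\in\Gamma$ gives a matching $\nu>\lambda$ at which all members of $\Gamma$ are better off, and $H\cap V(\nu)=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d(k)$ be the least positive length of a directed walk in $G(\lambda)$ from a member of $H$ to $k$. Let $R$ be the set of students for whom $d(k)$ is finite. Since $H\subseteq Z(\lambda)$, we have $H\subseteq R$. For $t\geq0$, put
\[
H^t=H\cup\{k:d(k)\leq t\}.
\]
A student $k$ with $d(k)=t+1$ has an in-neighbor in $H^t$, and has none in $H^u$ for $u<t$. For such a student, define $p(k)=r_{H^t}(k)$. The map $p$ sends $R$ into $R$. Let $\Gamma$ be one of its cycles.

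If $p(k)\notin H$, then $d(p(k))<d(k)$. This cannot hold all the way around $\Gamma$, which proves (a). If $r_H(k)$ exists, then $d(k)=1$, and (b) follows from $H^0=H$.

For (c), every student who moves goes to a school that she desires. Fix a school $s$ and write $A=\lambda(s)$ and $K=A\cap\Gamma$. Let
\[
K_t=\{k\in K:d(k)=t+1\},\qquad J_t=p(K_t),\qquad A_t=A\setminus\bigcup_{u>t}K_u,
\]
so that $A_{-1}=A\setminus K$, and $A_t=A$ for large $t$. Spans below are taken in the matroid of $s$.

Let $j\in H^t_s$. Since $j\notin V(\lambda)$, the set $A+j$ is dependent. There is no arc from $j$ to $K_u$ for $u>t$, so the circuit in $A+j$ lies within $A_t+j$. Thus
\begin{equation}\label{eq:span}
H^t_s\subseteq\operatorname{span}(A_t).
\end{equation}

\emph{Feasibility.} By Proposition 1(c), the set $(A\setminus K_t)\cup J_t$ is independent, and hence so is its subset $A_{t-1}\cup J_t$. This subset has $|A_t|$ members and, by \eqref{eq:span}, lies in the span of $A_t$. Therefore
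\begin{equation}\label{eq:tier}
\operatorname{span}(A_{t-1}\cup J_t)=\operatorname{span}(A_t).
\end{equation}
By induction on $t$, the set $A_{-1}\cup J_0\cup\dots\cup J_t$ spans $A_t$. For large $t$, this says that $\nu(s)$ spans the independent set $A$. As $|\nu(s)|=|A|$, the set $\nu(s)$ is independent.

\emph{Priorities.} Let $z\in H$ desire $s$ at $\nu$. Then $z\in H_s$. Put $B=A_{-1}\cup J_0\subseteq\nu(s)$. By Proposition 1(c), all members of $B$ are chosen from $(A\setminus K_0)\cup H_s$, a set that contains $B+z$. So $B\subseteq C_s(B+z)$. By \eqref{eq:span} and \eqref{eq:tier} with $t=0$, the set $B+z$ is dependent. Hence $z\notin C_s(B+z)$, and substitutability gives $z\notin C_s(\nu(s)+z)$.
\end{proof}

\begin{lem}
If all rules are matroidal and $\lambda$ is priority-neutral, then $\Imp(\lambda)=Z(\lambda)$. In particular, $\Imp(\lambda)$ can be computed in polynomial time.
\end{lem}

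\begin{proof}
If $j\in Z(\lambda)$, then Lemma 4 with $H=\{j\}$ shows that $j$ is improvable. Conversely, let $\nu\geq\lambda$, and let $U$ be the set of students who are better off at $\nu$. Then $U\cap V(\lambda)=\emptyset$, and $|\nu(s)|=|\lambda(s)|$ for all $s$ by Lemma 1(a). Brualdi's bijections for the various schools combine into a permutation $\pi$ of $U$ such that each $\pi(k)\to k$ is an arc of $G(\lambda)$. So $U\subseteq Z(\lambda)$.
\end{proof}

\begin{lem}
Suppose that all rules are matroidal. Let $\lambda$ be priority-neutral, and let $\mu>\lambda$ be any matching. In polynomial time, one can find either an objection to $\mu$ or a neutral cycle at $\lambda$ whose execution gives a matching $\nu\leq\mu$.
\end{lem}

\begin{proof}
Let $U$ be the set of students who strictly prefer $\mu$ to $\lambda$, and put
\[
H=U\cup\big(V(\mu)\cap\Imp(\lambda)\big).
\]
This is a nonempty subset of $\Imp(\lambda)=Z(\lambda)$. Let $\Gamma$, $p$ and $\nu$ be given by Lemma 4. Since $\nu\geq\lambda$, a student who is worse off at $\nu$ than at $\mu$ belongs to $U$, and so she is not in $V(\nu)$. Thus $\nu$ respects $\mu$. If $\nu$ is an objection to $\mu$, we are done. Assume that it is not, so that
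\begin{equation}\label{eq:noobj}
\text{no member of $V(\mu)$ strictly prefers $\nu$ to $\mu$.}
\end{equation}

A member of $H\setminus U$ lies in $V(\mu)$ and has the same school at $\lambda$ and $\mu$. By \eqref{eq:noobj}, she is not in $\Gamma$. Lemma 4(a) then shows that $\Gamma$ contains a member of $U$.

Take any $k\in\Gamma\cap U$. Let $s=\lambda(k)$ and $N=\Imp(\lambda)_s$. By Lemma 3(a), $k$ has a replacement $j$ from $N$. There are two cases.

\emph{Case 1: $j$ does not desire $s$ at $\mu$.} Since she desires $s$ at $\lambda$, we have $j\in U$.

\emph{Case 2: $j$ desires $s$ at $\mu$.} We have $k\notin\mu(s)$ and $\mu(s)\setminus\lambda(s)\subseteq N$. Hence
\[
\mu(s)+j\subseteq(\lambda(s)-k)\cup N.
\]
Student $j$ is chosen from the larger set, so by substitutability $j\in V(\mu)$.

In both cases $j\in H_s\subseteq N$. By IRS, $r_H(k)=j$. By Lemma 4(b), $p(k)=j$, and so $\nu(j)=s$. Case 2 now contradicts \eqref{eq:noobj}. Therefore $p(k)=r_{\Imp(\lambda)}(k)$ belongs to $U$ and weakly prefers $\mu$ to $\nu$.

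Repeating this argument around $\Gamma$ shows that $\Gamma$ is a neutral cycle and that $\nu\leq\mu$.
\end{proof}

\paragraph*{Proof of Theorem 3.}

(i) By Lemmas 2 and 3(c), executing a neutral cycle at a priority-neutral matching gives a priority-neutral matching. Conversely, if $\lambda\leq\mu$ are priority-neutral, then repeated use of Lemma 6 leads from $\lambda$ to $\mu$. By Lemma 3(d), we may always take $\lambda=\sigma$.

(ii) Given $\mu$, test whether $\sigma$ is an objection to it. If it is not, then $\mu\geq\sigma$ by Lemma 3(d). Starting from $\sigma$, apply Lemma 6 and execute the cycle that it returns, for as long as the current matching differs from $\mu$. Within $|I||S|$ rounds, we either obtain an objection or reach $\mu$. In the latter case, $\mu$ is priority-neutral by (i).

(iii) We first show that neutral cycles persist. Let $\Gamma$ and $\Gamma'$ be distinct neutral cycles at $\lambda$. They are disjoint, being cycles of one map. Let $\lambda'$ result from executing $\Gamma'$. By Lemma 2, the two cycles can be executed together, so $\Gamma\subseteq\Imp(\lambda')$.

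Take $k\in\Gamma$ and let $s=\lambda(k)$. Let $N$ and $N'$ be the sets of improvable students who desire $s$ at $\lambda$ and at $\lambda'$, respectively. Then
\[
(\lambda'(s)-k)\cup N'\subseteq(\lambda(s)-k)\cup N.
\]
The replacement of $k$ at $\lambda$ belongs to $N'$, so by substitutability she is also the replacement of $k$ at $\lambda'$. Thus $\Gamma$ is a neutral cycle at $\lambda'$, and the two cycles can be executed in either order with the same result.

Label each cycle by its set of triples (student, old school, new school). Call a sequence of executions of neutral cycles a \emph{path}. No label occurs twice on a path, because students only move up.

All maximal paths from a priority-neutral $\lambda$ have the same set of labels $F(\lambda)$. This follows by induction from the top of the lattice. Two maximal paths with the same first cycle have the same labels by the induction hypothesis. If they begin with distinct cycles $\Gamma$ and $\Gamma'$, then by the induction hypothesis and persistence, each has the labels of $\Gamma$ and $\Gamma'$ together with $F(\lambda'')$, where $\lambda''$ results from executing both.

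It follows that every path from $\sigma$ to $\mu$ has the label set $L(\mu)=F(\sigma)\setminus F(\mu)$. By (i), $\lambda\leq\mu$ implies $L(\lambda)\subseteq L(\mu)$. The converse holds because $\mu(i)$ is the best school among $\sigma(i)$ and the new schools of $i$ in $L(\mu)$. So $L$ is an order isomorphism onto its image. The image contains $L(\sigma)=\emptyset$, and deleting the last label of a path leaves a member of the image.

It remains to prove closure under unions. Let $\mu$ be priority-neutral, and let $\sigma=\lambda_0,\dots,\lambda_n$ be a path. We construct priority-neutral matchings $\mu_t$ with $L(\mu_t)=L(\mu)\cup L(\lambda_t)$, starting from $\mu_0=\mu$. Let $\Gamma$ lead from $\lambda_t$ to $\lambda_{t+1}$. If its label is in $L(\mu_t)$, put $\mu_{t+1}=\mu_t$. Otherwise, since $\lambda_t\leq\mu_t$, there is a path from $\lambda_t$ to $\mu_t$, and this path does not execute $\Gamma$. By persistence, $\Gamma$ is a neutral cycle at $\mu_t$. Executing it gives $\mu_{t+1}$. \qed

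\paragraph*{Proof of Theorem 4.}

An objection can be checked in polynomial time, so the problem is in coNP. For hardness, take a 3-CNF formula with $n\geq1$ variables and $m\geq1$ clauses. We construct a matching that has an objection if and only if the formula is satisfiable.

\emph{Residents.} For each occurrence $o$ of a literal in a clause, create students $j_o,j'_o,k_o,k'_o$ and a school $s_o$ with the rule of Example 1, without a transfer. Its open slot ranks all other students last. The school $s_o$ is the \emph{home} of $k_o$ and $k'_o$. Also create students $u_0,\dots,u_{n+m-1}$, and put $u_{n+m}=u_0$. Each of the students $j_o$, $j'_o$ and $u_h$ has her own one-seat home, at which she has top priority. We call all these students \emph{residents}. A resident is chosen by her home from every set that contains her.

\emph{Routes.} For each variable $h\in\{1,\dots,n\}$ and each truth value, let $o_1,\dots,o_r$ be the occurrences of this variable that the value makes false. Form the route
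\[
u_{h-1}\to j_{o_1}\to k_{o_1}\to\dots\to j_{o_r}\to k_{o_r}\to u_h,
\]
which is a single arc if $r=0$. For each clause $c\in\{1,\dots,m\}$ and each occurrence $o$ in it, form the route
\[
u_{n+c-1}\to j'_o\to k'_o\to u_{n+c}.
\]
Each resident lists the homes of her immediate successors on the routes, in any order, and then her own home.

\emph{The violation.} Add the students $x,y$ and the schools $a,b$ of Example 2, with $u_0$ in the role of $z$. That is, $x$ has the preference $a,b$ and $y$ has the preference $b,a$. The priority order begins $y,u_0,x$ at $a$ and $x,y$ at $b$. Put $a$ at the top of the list of $u_0$. Let $\mu$ assign $x$ to $a$, $y$ to $b$, and every resident to her home. Then $V(\mu)=\{u_0\}$.

Suppose that the formula has a satisfying assignment. Take the route of the assigned value for each variable, and the route of a true occurrence for each clause. Together they form a cycle through $u_0$. Move each student on it to the home of her successor. No occurrence is used by both a variable route and a clause route. So each $s_o$ receives $\{k_o,k'_o\}$, $\{j_o,k'_o\}$ or $\{k_o,j'_o\}$, all of which are feasible. The result is a Pareto improvement at which $u_0$ is better off, and hence an objection.

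Conversely, let $\nu$ be an objection. Nobody is at an unacceptable school, since she would be worse off and in $V(\nu)$. No resident is unassigned, since she would be worse off with her priority violated at her home. Moreover, $\nu(u_0)\neq a$. Otherwise $x$ is worse off and must be at $b$, so that $y$ is worse off with her priority violated at $a$.

Hence all residents are assigned to homes. There are as many slots at the homes as there are residents, so every home is full. By the list in Example 1, each $s_o$ has at most one newcomer. If the newcomer is $j_o$, then $k_o$ leaves. If it is $j'_o$, then $k_o$ or $k'_o$ leaves. Draw an arc from each resident who moves to the resident whose place she takes. These arcs form disjoint cycles, and each arc either belongs to a route or has the form $j'_o\to k_o$.

Student $u_0$ moves. Starting from her, the cycle must follow one entire route for each variable, and so it visits $u_1,\dots,u_n$. These routes define a truth assignment. The cycle cannot later use an arc $j'_o\to k_o$, because it would then follow a variable route and visit one of $u_1,\dots,u_n$ again before returning to $u_0$. So it follows one route for each clause. For the occurrence $o$ on that route, $j'_o$ enters $s_o$, and therefore $j_o$ does not. Thus $o$ is not on a chosen variable route, which means that it is true. The assignment satisfies every clause. \qed

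\paragraph*{Proof of Theorem 5.}

We reduce from minimum vertex cover. Let $(W,E)$ be a simple graph with $0\notin W$, and orient its edges arbitrarily. For each $w\in W+0$, create students $x_w,y_w$ and one-seat schools $a_w,b_w$. For each edge $e$, create a student $g_e$ and a one-seat school $c_e$. Preferences are as follows.
\begin{itemize}
\item $x_w$ lists $a_w,b_w$.
\item $y_w$ lists $b_w$ first and $a_w$ last. In between, in any order, she lists $a_v$ for every edge $(w,v)$ and $c_e$ for every edge $e=(u,w)$.
\item $g_e$, for $e=(u,w)$, lists $a_0,a_u,c_e$.
\end{itemize}
For $w\in W$, the priority order of $a_w$ begins $y_w,x_w$. That of $a_0$ begins with $y_0$, then all the students $g_e$, and then $x_0$. Student $x_w$ has top priority at $b_w$, and $g_e$ has top priority at $c_e$.

For $X\subseteq W+0$, define $\mu_X$ as follows. If $w\in X$, then $x_w$ is at $a_w$ and $y_w$ is at $b_w$. If $w\notin X$, then $y_w$ is at $a_w$ and $x_w$ is at $b_w$. Each $g_e$ is at $c_e$. At $\mu_\emptyset$, every student holds an acceptable school at which she has top priority. So $\mu_\emptyset$ is stable and every stable matching weakly dominates it, which gives $\sigma=\mu_\emptyset$.

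Suppose that $\mu_X$ is priority-neutral. Every school has one seat and is full, so a student is improvable exactly when she lies on a cycle of the exchange graph. Students $x_w$ and $y_w$ are thus improvable exactly when $w\notin X$. For $e=(u,w)$, student $g_e$ is improvable exactly when $u,w\notin X$. Indeed, in that case $g_e\to y_u\to y_w\to g_e$ is a cycle. If $w\in X$, then nobody desires $c_e$. If $u\in X$, then $g_e$ can reach only $x_u$, who has her first choice, and $x_0,y_0$, who point to nobody but each other.

We now list the replacements from the improvable students. For $w\notin X$, the replacement of $x_w$ is $y_w$. For $w\in W\setminus X$, the replacement of $y_w$ is $x_w$. The replacement of an improvable $g_{(u,w)}$ is $y_w$. If $0\notin X$, the replacement of $y_0$ is an improvable $g_e$ when there is one, and $x_0$ otherwise.

So the neutral cycles are the pairs $\{x_w,y_w\}$ with $w\in W\setminus X$, together with $\{x_0,y_0\}$ when $0\notin X$ and $X$ is a vertex cover. By Theorem 3(i), the priority-neutral matchings are exactly the $\mu_X$ for which $0\notin X$ or $X-0$ is a vertex cover.

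Give cost $1$ to each pair $(x_w,a_w)$ with $w\in W$, cost $|W|+1$ to the pair $(x_0,b_0)$, and cost $0$ to all other pairs. The least cost of a priority-neutral matching is then the least size of a vertex cover. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Alkan, A. (2002). A class of multipartner matching markets with a strong lattice structure. \emph{Economic Theory} 19.

Avataneo, M., and B. Turhan (2021). Slot-specific priorities with capacity transfers. \emph{Games and Economic Behavior} 129. Numbering refers to the version of September 2020.

Ayg\"un, O., and T. S\"onmez (2013). Matching with contracts: Comment. \emph{American Economic Review} 103.

Bj\"orner, A., L. Lov\'asz, and P. Shor (1991). Chip-firing games on graphs. \emph{European Journal of Combinatorics} 12.

Brualdi, R. (1969). Comments on bases in dependence structures. \emph{Bulletin of the Australian Mathematical Society} 1.

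Dur, U., A. Gitmez, and \"O. Y{\i}lmaz (2019). School choice under partial fairness. \emph{Theoretical Economics} 14.

Ehlers, L., and T. Morrill (2020). (Il)legal assignments in school choice. \emph{Review of Economic Studies} 87.

Erdil, A., and H. Ergin (2008). What's the matter with tie-breaking? Improving efficiency in school choice. \emph{American Economic Review} 98.

Faenza, Y., and X. Zhang (2022). Legal assignments and fast EADAM with consent via classic theory of stable matchings. \emph{Operations Research} 70.

Fleiner, T. (2003). A fixed-point approach to stable matchings and some applications. \emph{Mathematics of Operations Research} 28.

Hatfield, J., and P. Milgrom (2005). Matching with contracts. \emph{American Economic Review} 95.

Irving, R., and P. Leather (1986). The complexity of counting stable marriages. \emph{SIAM Journal on Computing} 15.

Irving, R., P. Leather, and D. Gusfield (1987). An efficient algorithm for the ``optimal'' stable marriage. \emph{Journal of the ACM} 34.

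Kesten, O. (2010). School choice with consent. \emph{Quarterly Journal of Economics} 125.

Kominers, S. D., and T. S\"onmez (2016). Matching with slot-specific priorities: Theory. \emph{Theoretical Economics} 11.

Reny, P. (2022). Efficient matching in the school choice problem. \emph{American Economic Review} 112.

Schrijver, A. (2003). \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer.

Tang, Q., and J. Yu (2014). A new perspective on Kesten's school choice with consent idea. \emph{Journal of Economic Theory} 154.

Thomas, C. (2024). Characterization of priority-neutral matching lattices. arXiv:2404.02142, revised version.

Westkamp, A. (2013). An analysis of the German university admissions system. \emph{Economic Theory} 53.
\endgroup

\end{document}
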